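# Convergent sequences in minimal groups: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shakhmatov proved that every infinite minimal abelian group contains a non-trivial convergent sequence, and that this fails for suitable minimal topologies on free groups. We give short proofs of both theorems. The abelian proof needs neither the Prodanov–Stoyanov theorem, nor dyadicity, nor the structure theory of compact groups. The counterexample is obtained by changing each generator in the regular action of a free group at finitely many points.

## 1. Introduction

A Hausdorff topological group is *minimal* if it admits no strictly coarser Hausdorff group topology. A sequence is *non-trivial* if it takes infinitely many values. We prove both main theorems of Shakhmatov [S].

**Theorem A.** *Every infinite minimal abelian group contains a non-trivial convergent sequence.*

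**Theorem B.** *For every infinite cardinal $\kappa$, the free group $F$ of rank $\kappa$ has a Hausdorff group topology such that:*

1. *$F$ is minimal;*
2. *every subset of $F$ of size less than $\kappa$ is closed and discrete;*
3. *the only closed normal subgroups of $F$ are $\{1\}$ and $F$.*

*Consequently, every Hausdorff quotient of $F$ is minimal. If $\kappa$ is uncountable, every compact subset of $F$ is finite.*

### Previous proofs

The proof of Theorem A in [S] starts from the Prodanov–Stoyanov theorem that minimal abelian groups are precompact [PS]. It then analyses the compact completion, using:

- the criterion for minimality of dense subgroups;
- the existence of convergent sequences in compact groups, a consequence of the Ivanovskiĭ–Kuz'minov dyadicity theorem;
- closed $G_\delta$-subgroups;
- the classification of compact torsion-free abelian groups.

Dikranjan and Shakhmatov [DS] later proved a stronger result, on convergent super-sequences in locally minimal, locally precompact abelian groups. Their deduction of Theorem A also uses the Prodanov–Stoyanov theorem. For the long proof of that theorem, see [DPS, Chapter 2] or [B]. I know of no earlier proof of Theorem A that avoids it.

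Theorem B is proved in [S] for uncountable regular $\kappa$. There $F$ is embedded densely in the symmetric group of a transfinite disjoint union of free groups. Assertions 1 and 3 are then quoted from work of Dierolf and Schwanengel [DSc].

### What is new

- **A direct source for the sequence (§2).** Outside the metrizable case, we write the character group as an increasing union of proper subgroups $Y_n$. By minimality, $Y_n$ vanishes at some $x_n\ne0$, and then $x_n\to0$. This replaces all four ingredients listed above.
- **No Prodanov–Stoyanov theorem (§3).** One infinite precompact subgroup is enough, and it can be found by an elementary argument.
- **A one-step construction for Theorem B (§4).** It also removes the assumption that $\kappa$ is regular.

If one quotes [PS] and [DSc], as [S] does, then §2 and §4 alone are complete proofs of the two theorems. Sections 3 and 5 remove the need for those two citations.

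### Facts used

Let $\mathbb T=\mathbb R/\mathbb Z$. An abelian topological group $H$ is *precompact* if for each neighbourhood $U$ of $0$ there is a finite $E\subseteq H$ with $H\subseteq E+U$. Beyond the basic properties of groups and group topologies, we use two textbook facts.

**(D)** A homomorphism from a subgroup of an abelian group into a divisible abelian group extends to the whole group [F, Theorem 21.1].

**(C)** Let $G$ be an abelian group. For a subgroup $Y\le\operatorname{Hom}(G,\mathbb T)$, let $\tau_Y$ be the coarsest topology making every member of $Y$ continuous. Then $Y\mapsto\tau_Y$ is a bijection from the subgroups that separate the points of $G$ onto the precompact Hausdorff group topologies on $G$ [CR].

Fact (C) is a standard consequence of the Peter–Weyl theorem for compact abelian groups. Both facts are used only in §2.

## 2. The precompact case

**Proposition 1.** *Every infinite precompact minimal abelian group $G$ contains a non-trivial convergent sequence.*

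*Proof.* Since $G$ is Hausdorff, it suffices to find non-zero elements $x_n\to0$. By (C), the topology of $G$ is $\tau_X$ for a group $X$ of characters. If $X$ is countable, then $G$ is metrizable. It is not discrete, being infinite and precompact, so we are done.

Let $X$ be uncountable. We first recall the folklore fact that $X$ is the union of proper subgroups $Y_1\subseteq Y_2\subseteq\cdots$. Take a strictly increasing sequence of finitely generated subgroups of $X$. Its union $A$ is countable and not finitely generated. Embed $A\cong\mathbb Z^{(\mathbb N)}/R$ in the countable divisible group $\mathbb Q^{(\mathbb N)}/R$, and extend the embedding by (D) to a homomorphism $\varphi$ on $X$. The abelian group $\varphi(X)=\{d_1,d_2,\dots\}$ contains a copy of $A$, so it is not finitely generated. Hence the subgroups $Y_n=\varphi^{-1}(\langle d_1,\dots,d_n\rangle)$ are as required.

No $Y_n$ separates points, for otherwise $\tau_{Y_n}$ would be a strictly coarser Hausdorff group topology by (C). So there is $x_n\ne0$ at which all members of $Y_n$ vanish. Each $\chi\in X$ satisfies $\chi(x_n)=0$ for all large $n$. Therefore $x_n\to0$. ∎

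## 3. Reduction to the precompact case

We use minimality through the following standard device.

**Lemma 2.** *Let $G$ be a minimal abelian group. Let $\mathcal V$ be a filter base of closed symmetric subsets of $G$ with $\bigcap\mathcal V=\{0\}$. Suppose that each $V\in\mathcal V$ contains $V'+V'$ for some $V'\in\mathcal V$. Then every neighbourhood of $0$ contains a member of $\mathcal V$.*

*Proof.* The sets $U+V$, where $U$ is a neighbourhood of $0$ and $V\in\mathcal V$, form a base at $0$ for a coarser group topology. It is Hausdorff because $\bigcap_U(U+V)=\overline V=V$ and $\bigcap\mathcal V=\{0\}$. By minimality it is the original topology. So every neighbourhood of $0$ contains some $U+V$, and hence $V$. ∎

This gives the known fact that *a closed subgroup $H$ of a minimal abelian group $G$ is minimal*. Indeed, let $\sigma$ be a coarser Hausdorff group topology on $H$. The $\sigma$-closed symmetric $\sigma$-neighbourhoods of $0$ are closed in $G$. Lemma 2, applied to them, shows that $\sigma$ is the subspace topology.

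The sequence $(b_n)$ in the next proof is a pared-down version of a construction from the proof of the Prodanov–Stoyanov theorem; compare [DPS, Lemma 2.7.3] and [B, §3]. The saving comes from being free to choose the subgroup $H$.

**Proposition 3.** *Every infinite minimal abelian group $G$ has an infinite precompact subgroup.*

*Proof.* **Step 1.** *There is an infinite subgroup $H$ such that, for each integer $k$, the group $kH$ is zero or has finite index in $H$.*

Write $G[k]=\{x\in G:kx=0\}$. If $G$ has an infinite cyclic subgroup, take that subgroup. If $G[p]$ is infinite for some prime $p$, take $H=G[p]$.

Otherwise $G$ is a torsion group, and $G[k]$ is finite for every $k\neq0$, by factoring $k$ into primes. Each finite subgroup $\Phi$ satisfies
$$|\Phi/k\Phi|=|\Phi\cap G[k]|\le|G[k]|.$$
Every finite subset of $G$ lies in such a $\Phi$, so $|G/kG|\le|G[k]|$. Take $H=G$.

We show that $H$ is precompact. Suppose not. Then there is a neighbourhood $W$ of $0$ in $G$ such that no finite $E\subseteq H$ satisfies $H\subseteq E+(W-W)$. Put $K=\{k\in\mathbb Z:kH\ne0\}$.

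**Step 2.** *Given $k_1,\dots,k_r\in K$ and $f_1,\dots,f_r\in H$, there is $b\in H$ with $f_i+k_ib\notin W$ for all $i$.*

Since $k_iH$ has finite index in $H$, no finite $E\subseteq H$ satisfies $k_iH\subseteq E+(W-W)$. So we can choose, one element at a time, a set $S_i\subseteq H$ of size $r+1$ such that
$$k_is-k_is'\notin W-W\qquad\text{for distinct }s,s'\in S_i.$$
Choose $s_i\in S_i$ uniformly and independently, and let $b=s_1+\dots+s_r$. When all $s_j$ with $j\ne i$ are fixed, at most one value of $s_i$ gives $f_i+k_ib\in W$. So the probability that this happens for some $i$ is at most $r/(r+1)<1$.

**Step 3.** *A contradiction with Lemma 2.*

Choose $b_0,b_1,\ldots\in H$ recursively so that, for all $n$ and all integers $k_0,\dots,k_n$,
$$k_0b_0+\dots+k_nb_n\notin W\quad\text{if }k_n\in K\text{ and }|k_i|\le2^i\text{ for all }i\le n. \tag{1}$$
There are only finitely many conditions on $b_n$, so Step 2 applies. Since $1\in K$, no $b_n$ lies in $W$.

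For $m\ge1$, let $V_m$ be the set of finite sums $\sum_n k_nb_n$ with integer coefficients satisfying $|k_n|\le2^{n-m}$. In such a sum, $k_n=0$ for $n<m$. The sets $V_m$ are symmetric and decreasing, and
$$V_{m+1}+V_{m+1}\subseteq V_m,\qquad b_m\in V_m\setminus W.$$

For two sums as in the definition of $V_1$, we have
$$\sum_n k_nb_n-\sum_n l_nb_n\in W\quad\Longrightarrow\quad k_nb_n=l_nb_n\text{ for every }n. \tag{2}$$
Otherwise, take the last $n$ with $(k_n-l_n)b_n\ne0$. Then $k_n-l_n\in K$ and $|k_i-l_i|\le2^i$ for all $i$, contradicting (1).

By (2), distinct points of $V_1$ have their difference outside $W$. So every point of $G$ has a neighbourhood meeting $V_1$ in at most one point. Hence all subsets of $V_1$ are closed in $G$, and in particular each $V_m$ is closed.

Also by (2), an element of $V_1$ determines its terms $k_nb_n$. If it lies in every $V_m$, all these terms vanish. Thus $\bigcap_mV_m=\{0\}$.

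Lemma 2 now gives $V_m\subseteq W$ for some $m$. This contradicts $b_m\in V_m\setminus W$. ∎

**Proof of Theorem A.** The closure of the subgroup given by Proposition 3 is infinite, precompact and minimal. Apply Proposition 1 to it. ∎

## 4. The free group

For an infinite set $\Omega$, give $\operatorname{Sym}(\Omega)$ the topology of pointwise convergence. This is a Hausdorff group topology, and the pointwise stabilizers of finite sets form a base at $1$. A *finite injection* is an injective map from a finite subset of $\Omega$ into $\Omega$. A subgroup is dense exactly when every finite injection extends to one of its elements.

Following [S], we embed $F$ densely in a symmetric group. We then use the following known lemma (see [DSc]), which is proved in §5.

**Lemma 4.** *A dense subgroup of $\operatorname{Sym}(\Omega)$ is minimal and has no non-trivial proper closed normal subgroup.*

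**Proof of Theorem B.** Let $\Omega$ be the underlying set of $F$, and let $\lambda(w)$ be left multiplication by $w$. There are exactly $\kappa$ finite injections $p$, so we can use them to index a free basis $(a_p)$ of $F$.

For each $p$, choose a finitely supported permutation $s_p$ that sends $a_px$ to $p(x)$ for all $x\in\operatorname{dom}p$. This is possible because a bijection between two finite sets extends to a permutation of their union. Define a homomorphism
$$\rho:F\to\operatorname{Sym}(\Omega),\qquad \rho(a_p)=s_p\,\lambda(a_p).$$
Since $\rho(a_p)$ extends $p$, the image of $\rho$ is dense.

The finitely supported permutations form a normal subgroup. Modulo this subgroup, $\rho$ and $\lambda$ agree on the basis, and hence everywhere. Thus, for each $w\in F$, we have $\rho(w)x=wx$ for all but finitely many $x$. It follows that
$$\text{if }v\ne w,\text{ then }\rho(v)\text{ and }\rho(w)\text{ agree at only finitely many points.} \tag{3}$$
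In particular, $\rho$ is injective. Give $F$ the topology induced by $\rho$. Assertions 1 and 3 follow from Lemma 4.

For assertion 2, let $D\subseteq F$ have size less than $\kappa$, and let $w\in F$. A union of fewer than $\kappa$ finite sets cannot cover $\Omega$. So by (3) there is $x\in\Omega$ with $\rho(d)x\ne\rho(w)x$ for all $d\in D\setminus\{w\}$. The neighbourhood $\{v:\rho(v)x=\rho(w)x\}$ of $w$ misses $D\setminus\{w\}$. Hence $D$ has no accumulation point, so it is closed and discrete.

Finally, the only Hausdorff quotients of $F$ are $F$ and the trivial group, and both are minimal. If $\kappa$ is uncountable, every infinite subset of $F$ contains a countably infinite closed discrete set, and so is not compact. ∎

Permutation groups with property (3) are known as *cofinitary* groups; see [C].

## 5. Proof of Lemma 4

Let $G$ be dense in $\operatorname{Sym}(\Omega)$, and write $G_A$ for the pointwise stabilizer in $G$ of a finite set $A$. Let $\sigma$ be a strictly coarser group topology on $G$, not necessarily Hausdorff. We show that $\sigma$ is indiscrete.

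This gives minimality at once. It also gives the second assertion. If $N\ne\{1\}$ is a closed normal subgroup, the sets $G_AN$ form a base at $1$ for a strictly coarser group topology. The closure of $\{1\}$ in that topology is $N$, so $N=G$.

Below, “neighbourhood” means $\sigma$-neighbourhood of $1$. No point stabilizer $G_{\{x\}}$ is a neighbourhood. Otherwise, by taking conjugates and finite intersections, every $G_A$ would be one.

**(a)** *For every neighbourhood $V$ and every $x\in\Omega$, the set $Vx$ is infinite.*

If $Vx$ is finite, density gives $g\in G_{\{x\}}$ with $Vx\cap gVx=\{x\}$. Then the neighbourhood $V\cap gVg^{-1}$ lies in $G_{\{x\}}$, which is impossible.

**(b)** *For every neighbourhood $V$ and all finite $A,B\subseteq\Omega$, some $g\in V$ satisfies $gA\cap B=\emptyset$.*

This is a version of Neumann's separation lemma [N]. We use induction on $|A|$, the case $A=\emptyset$ being trivial. Fix $a\in A$ and a neighbourhood $W$ with $W^2\subseteq V$. By (a), there is a finite $T\subseteq W$ such that each point of $\Omega$ is sent outside $B$ by some member of $T$: take $1$ and one suitable element for each point of $B$. By induction, choose $w\in W$ with
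$$w(A\setminus\{a\})\cap T^{-1}B=\emptyset.$$
Choose $t\in T$ with $twa\notin B$. Then $g=tw$ works.

**(c)** *Every neighbourhood $U$ equals $G$.*

Choose a neighbourhood $V$ with $V^6\subseteq U$, and a finite set $A$ with $G_A\subseteq V$. By (b), some $g\in V$ satisfies $gA\cap A=\emptyset$.

Suppose that $h\in G$ also satisfies $hA\cap A=\emptyset$. Density gives $u\in G_A$ with $uga=ha$ for all $a\in A$. Hence $h\in ugG_A\subseteq V^3$.

Now let $f\in G$ be arbitrary. By density, choose $h\in G$ with $hA$ disjoint from $A\cup fA$. Both $h$ and $h^{-1}f$ send $A$ to a set disjoint from $A$, so both lie in $V^3$. Therefore $f\in V^6\subseteq U$. ∎
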